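\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avr}[2]{\left\langle #1\right\rangle_{#2}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Commutators of the Dirichlet-to-Neumann map]{Commutators of the Dirichlet-to-Neumann Map and Stability of the Ball}
\author{Claude}
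\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth bounded domain in $\R^n$, $n\ge3$, the Dirichlet-to-Neumann map $\Lambda$ commutes with the boundary Laplacian $\Delta$ only if the domain is a ball. We settle Speciel's problem on the stability of this fact. When the boundary has area one, smallness of $[\Delta,\Lambda]:H^1\to L^2$ forces closeness to a ball for $n=3$, whatever the topology, but not for any $n\ge4$. Stability with the optimal rate is restored in all dimensions by a condition on either the topology or the diameter. We also treat the commutator $K^*-K$ of the single layer operator with $\Lambda$. On uniformly rectifiable domains we determine its $L^p\to L^q$ norm in terms of the unit normal, which gives a sharp quantitative form of Lim's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with boundary $\Sigma$ and outer unit normal $\nu$. The Dirichlet-to-Neumann map
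\[
\Lambda f:=\partial_\nu u,\qquad u\ \text{harmonic in }\Omega,\quad u|_\Sigma=f,
\]
is the basic operator of the Steklov and Calder\'on problems. On a ball it is diagonal in spherical harmonics, so it commutes with the boundary Laplacian $\Delta$ and with the single layer operator $S$. Each of these two relations characterizes the ball. In this paper we determine what can be said about $\Omega$ when one of the two commutators is small. The results are Theorems \ref{thm:lap} and \ref{thm:layer}.

We first recall what is known for $\Delta$. For smooth domains and $n\ge3$, the commutator $[\Delta,\Lambda]$ vanishes only for balls. This was proved by Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP} for connected boundaries; for the general case, and for the exceptional case $n=2$, see \cite{Sp1,Sp2}. The question of stability goes back to \cite{GKLP}. Speciel \cite{Sp2} answered it for domains in $\R^3$ diffeomorphic to a ball: if the area of $\Sigma$ is fixed and
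\[
\eps(\Omega):=\|[\Delta,\Lambda]\|_{H^1(\Sigma)\to L^2(\Sigma)}
\]
is small, then $\Sigma$ has a parametrization within $C\eps(\Omega)$ of a round sphere in $H^2$. He conjectured that the restrictions on the dimension and on the topology can both be removed, and posed the following open problem at the end of \cite[Section 2]{Sp2}.

\begin{question*}
Let $\Omega\subset\R^n$, $n\ge4$, be a smooth bounded domain whose boundary has area one. If $\eps(\Omega)$ is small, must $\Omega$ be close to a ball?
\end{question*}

We show that either restriction can be removed, but not both. In every dimension $n\ge4$, thin solid tori give a negative answer to the question. On the other hand, stability holds for all domains in $\R^3$. It also holds in every dimension for domains diffeomorphic to a ball, and for domains of bounded diameter. In these cases the outer boundary is within $C\eps(\Omega)$ of a sphere in $C^3$, and any holes are small.

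The second commutator makes sense on rough domains, because $[S,\Lambda]=K^*-K$, where $K$ is the double layer operator. Lim \cite{Lim} proved that the ball is the only bounded Lipschitz domain with $K=K^*$; related characterizations are in \cite{HMMPT}. To our knowledge, no stability estimate for Lim's theorem is available. The closest results compare the size of $K$, together with that of the commutators of $\nu$ with the Riesz transforms, to the oscillation of $\nu$ \cite{HMT,MMMMM}. They measure the distance to a flat boundary. We prove that, for a suitable origin and constant $\lambda$,
\[
\|K-K^*\|_{L^p\to L^q}\simeq
\begin{cases}
\|\nu-\lambda x\|_{L^r}, & \frac1q=\frac1p+\frac1r,\quad q<p,\\[2pt]
\|\nu-\lambda x\|_{BMO}, & q=p,
\end{cases}
\]
with a H\"older version for $q>p$.

In both problems we first bound a local geometric quantity by testing the commutator. For $[\Delta,\Lambda]$ this step is due to Speciel, and it controls the gradient of the second fundamental form. We then prove a quantitative version of the classification of hypersurfaces with parallel second fundamental form \cite{Law}, distinguish spheres from tubes with a Stiefel--Whitney class, and control the holes by an integral identity. For $K-K^*$ we remove the singularity of the kernel by Janson's Fourier method \cite{Jan}. When $q<p$, we combine the local test functions with random signs, as Hyt\"onen \cite{Hyt} did for commutators, and weight them along level sets, as Shaabani \cite{Sha} did for paraproducts. We recover the oscillation of the normal by an excess decay argument in the manner of De Giorgi; see \cite{Mag}.

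\section{Preliminaries}

\subsection{Notation}
We put $m=n-1$, write $\sigma$ for the surface measure on $\Sigma$, and set $(f,g)=\int_\Sigma f\cdot g\,d\sigma$. On a smooth boundary, $\II=d\nu$ is the second fundamental form, $H=\tr\II$, and $\Delta$ is the nonnegative Laplace--Beltrami operator. Thus
\[
\Delta x=H\nu,\qquad \nu\cdot\Delta\nu=|\II|^2,\qquad \|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2.
\]
For $z\in\Sigma$ let $D(z,t)=\Sigma\cap B(z,t)$. The average of $f$ over a surface ball $D$ is $\avr{f}{D}$, and $\osc(f,D)=\avr{|f-\avr{f}{D}|}{D}$. The centered maximal and sharp maximal functions on $\Sigma$ are $Mf$ and $f^\#$, and $\|f\|_{BMO}=\|f^\#\|_\infty$.

\subsection{The Dirichlet-to-Neumann Map}
We use the following classical fact; see \cite[Section 2.1]{GKLP} and \cite[Chapter 12, Appendix C]{Tay}.

\begin{theorem*}[A]
On a smooth bounded domain, $\Lambda-\sqrt\Delta$ is a classical pseudodifferential operator of order zero with principal symbol $\frac12\big(\II(\xi,\xi)|\xi|^{-2}-H\big)$.
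\end{theorem*}

The next estimate is from \cite[Section 2]{Sp2}. We include its short proof.

\begin{proposition}\label{prop:symbol}
For $n\ge3$ we have $\|\nabla\II\|_\infty\le C_n\,\eps(\Omega)$.
\end{proposition}

\begin{proof}
By the Codazzi equation, $T=\nabla\II$ is a symmetric tensor with $\tr T=\nabla H$. By Theorem (A), $[\Delta,\Lambda]$ has order one, and its principal symbol is $-i|\xi|^{-2}c_T(\xi)$, where
\[
c_T(\xi)=T(\xi,\xi,\xi)-|\xi|^2\,\xi\cdot\tr T.
\]
Testing on highly oscillating functions of small support gives $|c_T(\xi)|\le\eps(\Omega)|\xi|^3$. The Euclidean Laplacian of $c_T$ is $2(1-m)\,\xi\cdot\tr T$. Hence the linear map $T\mapsto c_T$ is injective for $m\ge2$, and the claim follows.
\end{proof}

We also need the dependence of the commutator on parameters. Let $X$ be a compact manifold with boundary, and let $g_\tau$ be metrics on $X$. Let $L_\tau$ and $\Delta_\tau$ be second order differential operators on $X$ and on $\partial X$, each with principal symbol $|\xi|^2_{g_\tau}$. Assume that all coefficients are smooth in $\tau\in\R^d$ and that the Dirichlet problem for $L_\tau$ is uniquely solvable. Let $\Lambda_\tau$ be the associated Dirichlet-to-Neumann map.

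\begin{lemma}\label{lem:smooth}
The map $\tau\mapsto[\Delta_\tau,\Lambda_\tau]$ is smooth with values in the bounded operators from $H^1(\partial X)$ to $L^2(\partial X)$.
\end{lemma}

\begin{proof}
Stop the usual symbolic construction of the Poisson operator \cite{LU,Tay} after sufficiently many steps. This gives an extension operator $P_\tau$ such that $L_\tau P_\tau$ maps $H^{-1}(\partial X)$ to $H^2(X)$, and $A_\tau=\partial_\nu P_\tau$ is a classical operator with principal symbol $|\xi|_{g_\tau}$. The symbols involved are obtained from the coefficients by finitely many explicit operations, so they are smooth in $\tau$.

The Dirichlet inverse $G_\tau:H^2(X)\to H^4(X)$ is smooth in $\tau$, being the inverse of a smooth family. Hence $\Lambda_\tau-A_\tau=-\partial_\nu G_\tau L_\tau P_\tau$ is a smooth family of operators from $H^{-1}$ to $H^2$. Finally, the Poisson bracket of $|\xi|^2_{g_\tau}$ and $|\xi|_{g_\tau}$ vanishes, so $[\Delta_\tau,A_\tau]$ is a smooth family of operators of order one.
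\end{proof}

\subsection{Uniformly Rectifiable Domains}
A bounded open set $\Omega\subset\R^n$, $n\ge2$, is a \emph{UR domain} if $\Sigma$ is uniformly rectifiable and coincides with the reduced boundary up to a $\sigma$-null set. In particular $\sigma(D(z,t))\simeq t^m$ for $t\lesssim\diam\Omega$, and $D\chi_\Omega=-\nu\sigma$. Lipschitz domains and chord-arc domains are examples. The John--Nirenberg, Fefferman--Stein and Hardy--Littlewood--Sobolev inequalities, and Campanato's criterion, all hold on $\Sigma$.

\begin{theorem*}[B, \cite{Dav,DS}]
Let $E\subset\R^d$ be a uniformly rectifiable set of dimension $m$. If a kernel is odd, smooth away from the origin and homogeneous of degree $-m$, then its maximal truncated singular integral is bounded on $L^s(E)$ for $1<s<\infty$.
\end{theorem*}

We write $\cR$ for the operator on $\Sigma$ with kernel $(x-y)|x-y|^{-n}$, and $\cR_*$ for its maximal truncation. Its principal values exist almost everywhere \cite[Section 3]{HMT}. The double layer operator is
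\[
Kf(x)=\frac1{|S^m|}\,\mathrm{p.v.}\int_\Sigma\frac{(y-x)\cdot\nu(y)}{|x-y|^n}f(y)\,d\sigma(y).
\]
On a Lipschitz domain the jump relations give $\Lambda S=\frac12-K^*$ and $S\Lambda=\frac12-K$, so $[S,\Lambda]=K^*-K$.

\section{The commutator with the boundary Laplacian}

In this section $n\ge3$, domains are smooth, and implicit constants depend only on $n$. Let $\rho_*$ be the radius of the sphere of area one.

\begin{theorem}\label{thm:lap}
\textup{(i)} For every integer $1\le k<m/2$ there are tubular neighborhoods $\Omega_R$, $R\ge2$, of round $k$-spheres in $\R^n$ such that $\sigma(\partial\Omega_R)=1$ and
\[
\eps(\Omega_R)\lesssim R^{\frac{2k}m-1},\qquad |\Omega_R|\simeq R^{-\frac km},\qquad \diam\Omega_R\simeq R^{1-\frac km}.
\]
In particular, the ball is not stable in any dimension $n\ge4$.

\textup{(ii)} There is $c_n>0$ with the following property. Suppose that $\sigma(\Sigma)=1$, that $\eps=\eps(\Omega)\le c_n$, and that one of these conditions holds:
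\begin{itemize}
\item[(a)] $n=3$;
\item[(b)] every component $\Gamma$ of $\Sigma$ has $\pi_j(\Gamma)=0$ for $m/2<j<m$;
\item[(c)] $\eps\diam\Omega\le c_n$.
\end{itemize}
Then, after a translation, the outer component of $\Sigma$ is
\[
\{\rho_*(1+h(\omega))\omega:\omega\in S^m\},\qquad \|h\|_{C^3(S^m)}\lesssim\eps .
\]
The other components $\Sigma_i$ bound convex holes and satisfy $\sum_i(\diam\Sigma_i)^{m-1}\lesssim\eps^2$. If $n=3$, there are no holes.
\end{theorem}

Condition (b) holds when $\Omega$ is diffeomorphic to a ball. The linear rate is optimal, as one sees by applying Lemma \ref{lem:smooth} to ellipsoids. For $n\ge4$ we do not claim that holes are absent, only that they are small.

Part (ii) rests on the following alternative.

\begin{proposition}\label{prop:alt}
Let $\Gamma\subset\R^n$ be a closed connected smooth hypersurface of area at most one, with $|\nabla\II|\le\eps$. If $\eps$ is small enough, then one of the following holds.
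\begin{itemize}
\item[(1)] $\Gamma$ is convex and equals $\{c+\rho(1+h(\omega))\omega:\omega\in S^m\}$, where $\rho\lesssim1$ and $\|h\|_{C^3}\lesssim\eps$.
\item[(2)] $\eps\diam\Gamma\gtrsim1$, and $\pi_{m-k}(\Gamma)\ne0$ for some $1\le k<m/2$.
\end{itemize}
\end{proposition}

We postpone its proof and derive the theorem first.

\begin{proof}[Proof of Theorem \ref{thm:lap}]
\textbf{Part (i).} Put $d=n-k$ and $t=1/R$, and consider
\[
T_R=\{((R+y_1)\omega,y_2,\dots,y_d):\ \omega\in S^k,\ y\in B^d\}\subset\R^n .
\]
Its metric is $dy^2+w^2g_R$, where $w=1+ty_1$ and $g_R$ is the metric of the $k$-sphere of radius $R$. Expand in eigenfunctions of $g_R$. On the component with eigenvalue $\mu^2$, the interior and boundary Laplacians both take the form
\begin{equation}\label{eq:sep}
-w^{-k}\dv(w^k\nabla\,\cdot\,)+\mu^2w^{-2},
\end{equation}
on $B^d$ and on $S^{d-1}$ respectively. Let $\cC_{t,\mu}$ be the resulting commutator on $S^{d-1}$. We claim that
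\begin{equation}\label{eq:mode}
\|\cC_{t,\mu}f\|_2\lesssim t\big(\|\nabla f\|_2+\mu\|f\|_2\big),\qquad \mu\ge0.
\end{equation}

To get uniformity in $\mu$, work on the fixed manifold $B^d\times(\R/2\pi\mathbb Z)$ with the metric $dy^2+w^2ds^2$, and replace $\mu^2$ in \eqref{eq:sep} by $-(\partial_s+i\vartheta)^2$. Here $|t|\le\frac12$ and $0\le\vartheta\le1$. The Dirichlet problem is coercive. By Lemma \ref{lem:smooth}, the corresponding commutator $\cC^{t,\vartheta}:H^1\to L^2$ is smooth in $(t,\vartheta)$. It vanishes at $t=0$, because both operators are then diagonal on products of spherical harmonics and exponentials. Hence its norm is $O(t)$. Writing $\mu=j+\vartheta$ with $j=\lfloor\mu\rfloor$ and applying it to $f(y)e^{ijs}$, we get
\[
\|\cC_{t,\mu}f\|_2\lesssim t\big(\|\nabla f\|_2+(1+\mu)\|f\|_2\big).
\]
This proves \eqref{eq:mode} when $\mu\ge1$ and when $f$ has mean zero. The function $\cC^{t,\vartheta}1$ vanishes both for $t=0$ and for $\vartheta=0$, so its norm is $O(t\vartheta)$. This covers the remaining case $f=1$, $\mu<1$.

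By orthogonality, \eqref{eq:mode} gives $\|[\Delta,\Lambda]f\|_2\lesssim R^{-1}\|\nabla f\|_2$ on $\partial T_R$. Let $\Omega_R=\rho T_R$, where $\rho\simeq R^{-k/m}$ is chosen to make the area one. The commutator scales like $\rho^{-3}$ and the gradient like $\rho^{-1}$, so $\eps(\Omega_R)\lesssim R^{-1}\rho^{-2}$. Also $|\Omega_R|\simeq\rho$ and $\diam\Omega_R\simeq\rho R$. This proves (i).

\medskip
\textbf{Part (ii).} By Proposition \ref{prop:symbol}, Proposition \ref{prop:alt} applies to every component of $\Sigma$. Each of (a), (b) and (c) excludes alternative (2). So the outer component $\Sigma_0$ and the other components $\Sigma_i$, $i\ge1$, are nearly round, with centers $c_i$ and radii $\rho_i\lesssim1$. Take $c_0=0$. We have $|H|\simeq1/\rho_i$ on $\Sigma_i$, and $H<0$ for $i\ge1$.

Let $\cC=[\Delta,\Lambda]$, let $\chi$ be the indicator of $\bigcup_{i\ge1}\Sigma_i$, and put
\[
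Y=\sum_{i\ge1}\rho_i^{m-1}\simeq\int_\Sigma\chi|H|\,d\sigma .
\]
Then $\|\cC x\|_2\lesssim\eps$ and $\|\cC\chi\|_2\le\eps\|\chi\|_2$. Let $u$ and $X$ be the harmonic extensions of $\chi$ and $H\nu$, and let $\phi=\dv X$, which is harmonic. Since $\Lambda x=\nu$, we have $\partial_\nu X=\Delta\nu-\cC x$. Therefore
\begin{equation}\label{eq:phi}
\phi=H^2+|\II|^2-\nu\cdot\cC x\qquad\text{on }\Sigma.
\end{equation}

The Euclidean Laplacian of $ux$ is $2\nabla u$, so Green's formula gives
\[
2\int_\Omega X\cdot\nabla u=(H\nu\cdot x,\Lambda\chi)+(H,\chi)-(\Delta\nu-\cC x,\chi x).
\]
Here $(\Delta\nu,\chi x)=(H,\chi)$. Moreover $H\nu\cdot x=\frac12\Delta|x|^2+m$, the function $\Lambda\chi$ has integral zero, and $\Delta\Lambda\chi=\cC\chi$. Hence the right side equals $\frac12(\cC\chi,|x|^2)+(\cC x,\chi x)$. Integrating by parts on the left, we obtain
\begin{equation}\label{eq:holes}
2\int_\Sigma\chi|H|\,d\sigma+2\int_\Omega u\phi=-\tfrac12(\cC\chi,|x|^2)-(\cC x,\chi x)\lesssim\eps\|\chi\|_2 .
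\end{equation}

Let $\psi$ solve $-\dv\nabla\psi=u$ in $\Omega$ with zero boundary values, and put $P=-\partial_\nu\psi\ge0$. Then $\int_\Omega u\phi=(\phi,P)$. Every point of $\Sigma_i$ has an exterior tangent ball of radius $\rho_i/2$, and $0\le u\le1$. The standard radial barrier therefore gives
\begin{equation}\label{eq:barrier}
H^{-2}P\lesssim\rho_i\sup\psi+\rho_i^3\qquad\text{on }\Sigma_i .
\end{equation}
This is bounded, because $\sup\psi\lesssim1$. By \eqref{eq:phi},
\[
\phi\ge H^2-|\cC x|\ge-H^{-2}|\cC x|^2 .
\]
Thus $(\phi,P)\ge-C\eps^2$, and \eqref{eq:holes} yields $Y\lesssim\eps Y^{1/2}+\eps^2$. So $Y\lesssim\eps^2$. In particular $\sigma(\Sigma_0)=1-O(\eps^2)$ and $\rho_0=\rho_*+O(\eps)$.

Finally let $n=3$, so that $Y=\sum_{i\ge1}\rho_i$ and $\|\chi\|_2\lesssim Y$. The maximum principle gives $u\le\sum_{i\ge1}2\rho_i|x-c_i|^{-1}$. Hence $\|u\|_{L^2(\Omega)}\lesssim Y$ and $\sup\psi\lesssim Y$. By \eqref{eq:barrier}, the holes contribute at least $-C\eps^2Y$ to $(\phi,P)$.

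On $\Sigma_0$, compare $\psi$ with the solution of the Dirichlet problem with right side $u\chi_\Omega$ in the convex body bounded by $\Sigma_0$. The $H^2$ estimate and the trace theorem in that body give $\|P\|_{L^2(\Sigma_0)}\lesssim Y$. Since $\phi\ge-|\cC x|$, the outer component contributes at least $-C\eps Y$. Now \eqref{eq:holes} reads $Y\lesssim\eps Y$, so $Y=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt}]
Orient $\Gamma$ by the outer normal of the region it encloses. Let $\kappa_a$ be the principal curvatures and $\kappa=\max_a|\kappa_a|$. All balls in this proof are intrinsic, and $\kappa$ is $\eps$-Lipschitz.

\medskip
\emph{Step 1: the principal curvatures.} Put $L=\kappa(x)+\sqrt\eps$. Then $\kappa\le L$ on the ball of radius $1/L$ about $x$. So this ball contains a graph of slope at most one over a disc of radius comparable to $1/L$. As the area is at most one, we get $\kappa\gtrsim1$ everywhere. In particular, $\kappa$ changes by a factor $1+O(\eps)$ on the ball of radius $10/\kappa(x)$ about $x$.

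Let $Z_{abcd}=\nabla_a\nabla_b\II_{cd}-\nabla_b\nabla_a\II_{cd}$. By the Ricci and Gauss equations, $Z$ is a cubic polynomial in $\II$, and in a principal frame $Z_{abab}=\pm\kappa_a\kappa_b(\kappa_a-\kappa_b)$. Hence $|\nabla Z|\lesssim\eps\kappa^2$. Let $\zeta$ be a cutoff at scale $1/\kappa(x)$ supported in the graph above. Integration by parts gives
\[
\int\zeta^2|Z|^2\lesssim\eps\int\big(\zeta|\nabla\zeta||Z|+\zeta^2|\nabla Z|\big).
\]
So the quadratic mean of $Z$ near $x$ is $O(\eps\kappa)$, and the gradient bound gives $|Z(x)|\lesssim\eps\kappa(x)$. Choosing $b$ with $|\kappa_b|=\kappa$, we find $|\kappa_a||\kappa_a-\kappa_b|\lesssim\eps$. Thus every principal curvature is within $O(\eps/\kappa)$ of either $0$ or $\kappa_b$.

By connectedness, the sign of $\kappa_b$ and the number $k$ of curvatures near $0$ are constant. At a point of $\Gamma$ farthest from a given point of $\Gamma$, all curvatures are at least $1/\diam\Gamma$. So the sign is positive, and $\eps\diam\Gamma\gtrsim1$ if $k\ge1$. Since the Gauss map is onto,
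\[
|S^m|\le\int_\Gamma|\det\II|\lesssim\eps^k\int_\Gamma\kappa^{m-2k}.
\]
As $\kappa\gtrsim1$, this excludes $k\ge m/2$.

Now fix $x_0\in\Gamma$ and dilate so that $\kappa(x_0)=1$. After the dilation we still have $|\nabla\II|\lesssim\eps$.

\medskip
\emph{Step 2: the case $k=0$.} All curvatures are $1+O(\eps)$ on the ball of radius $10$ about $x_0$. By the proof of Myers' theorem, this ball is all of $\Gamma$. Hence $\Gamma$ is convex, and $d(\nu-x)=O(\eps)$. After a translation $\nu-x=O(\eps)$, so $\Gamma$ is a radial graph $\varrho=1+h$ with $\|h\|_{C^1}\lesssim\eps$. In this parametrization,
\[
\II=\frac{\varrho^2g_{S^m}+2\,d\varrho\otimes d\varrho-\varrho\nabla^2\varrho}{(\varrho^2+|\nabla\varrho|^2)^{1/2}} .
\]
This formula and its derivative give $\|h\|_{C^3}\lesssim\eps$, so (1) holds.

\medskip
\emph{Step 3: the case $1\le k<m/2$.} Put $j=m-k\ge2$. Let $V(x)\subset\R^n$ be the span of the principal directions with small curvature, and let $\Pi(x)$ be the orthogonal projection onto it. On the ball of radius $10$ about $x_0$ we have $d\Pi=O(\eps)$. Indeed, differentiate a unit section $v$ of $V$ in a unit direction $\xi$. The tangential component orthogonal to $V$ is $O(\eps)$ by the spectral gap, and the normal component is $-\II(\xi,v)=O(\eps)$.

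Write $\Pi_0=\Pi(x_0)$ and $V_0=V(x_0)$, and let $S^j$ be the unit sphere of $V_0^\perp$. The map
\[
G(x)=\Big(\Pi_0(x-x_0),\ \frac{(I-\Pi_0)\nu(x)}{|(I-\Pi_0)\nu(x)|}\Big)\in V_0\times S^j
\]
has differential $\xi\mapsto(\Pi_0\xi,(I-\Pi_0)\xi)+O(\eps)|\xi|$ on this ball. So it is a local diffeomorphism and almost an isometry. Lift through $G$ the meridians of $\{0\}\times S^j$ that start at $G(x_0)$. The lifts have length less than $4$. Their endpoints lie in a discrete set and depend continuously on the initial direction in the connected set $S^{j-1}$, so they coincide. We obtain a continuous map $\iota:S^j\to\Gamma$ with
\[
\nu(\iota(v))=v+O(\eps),\qquad \Pi(\iota(v))=\Pi_0+O(\eps).
\]

Suppose that $\iota$ extends to a $(j+1)$-disc, and pull back the pair $(V,\nu)$ to that disc. After a small homotopy among pairs with $\nu\perp V$, it equals $(V_0,v)$ on the boundary. Attach the unit disc of $V_0^\perp$, carrying the constant space $V_0$ and the vector field $v\mapsto v$. This produces a rank $k$ subbundle $V$ of $S^{j+1}\times\R^n$, and a section of $V^\perp$ with exactly one zero, which is nondegenerate. Hence $w_{j+1}(V^\perp)\ne0$. But $k<j+1$, so the total Stiefel--Whitney class of $V$ is $1$. By the Whitney formula \cite{MS}, so is that of $V^\perp$. This contradiction shows that $\pi_j(\Gamma)\ne0$, so (2) holds.
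\end{proof}

\section{The commutator with the single layer operator}

In this section $n\ge2$ and $\Omega$ is a UR domain. We translate and dilate so that $\diam\Omega=1$ and $\int_\Sigma x\,d\sigma=0$. Implicit constants may depend on $n$, the exponents, the UR constants and a lower bound for $|\Omega|$. Put
\[
\lambda=\frac{\sigma(\Sigma)}{n|\Omega|}\simeq1,\qquad b(x)=\nu(x)-\lambda x .
\]
Then $b$ is bounded, has mean zero, and vanishes when $\Omega$ is a ball.

\begin{theorem}\label{thm:layer}
Let $1<p,q<\infty$. Then
\begin{align}
&\|K-K^*\|_{L^p\to L^q}\simeq\|b\|_{L^r},&&\tfrac1q=\tfrac1p+\tfrac1r,\quad q<p,\tag{I}\\
&\|K-K^*\|_{L^p\to L^p}\simeq\|b\|_{BMO},\tag{II}\\
&\min\{1,\|K-K^*\|_{L^p\to L^q}\}\simeq\min\{1,\|b\|_{\dot C^\alpha}\},&&\tfrac1q=\tfrac1p-\tfrac\alpha m,\quad 0<\alpha<1.\tag{III}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:lim}
If $B$ is a ball with $|B|=|\Omega|$, then
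\[
\sup_{x\in\Sigma}\big||x|-\lambda^{-1}\big|\lesssim\|K-K^*\|_{L^2\to L^2},\qquad
\sigma(\Sigma)-\sigma(\partial B)\lesssim\|K-K^*\|_{L^2\to L^2}^2 .
\]
\end{corollary}

The operator $A=|S^m|(K^*-K)$ has kernel $F(x,y)|x-y|^{-n}$, where
\[
F(x,y)=(x-y)\cdot(\nu(x)+\nu(y)).
\]
For a vector $\beta$ with $|\beta|\le\|b\|_\infty$, write $Q(x)=\frac\lambda2|x|^2+\beta\cdot x$ and $\tilde b=b-\beta$. Then $\nu=\nabla Q+\tilde b$ and
\begin{equation}\label{eq:FQ}
F(x,y)=2(Q(x)-Q(y))+(x-y)\cdot(\tilde b(x)+\tilde b(y)).
\end{equation}
For a surface ball $D$ of radius $t\le2$ we define
\[
\gamma(D)=\frac1{t\,\sigma(D)^2}\int_D\int_D|F|\,d\sigma\,d\sigma .
\]
For $t\le1$ let $N_t(x)=\sup_{s\le2t}\gamma(D(x,s))$, and put $N=N_1$. Note that $\gamma(D)\lesssim N_t(x)$ whenever $D$ has radius $t\le1$ and $x\in D$.

The lower bounds need three lemmas. The first estimates $\gamma$ by the operator norm.

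\begin{lemma}\label{lem:test}
In case \textup{(I)} we have $\|N\|_r\lesssim\|A\|_{L^p\to L^q}$. In cases \textup{(II)} and \textup{(III)} we have $N_t\lesssim t^\alpha\|A\|_{L^p\to L^q}$, with $\alpha=0$ in case \textup{(II)}.
\end{lemma}

\begin{proof}
We first find, for every $D$, functions $f_D,g_D$ supported in $D$ and bounded by one, such that
\begin{equation}\label{eq:test}
(Af_D,g_D)\gtrsim\gamma(D)\sigma(D).
\end{equation}
The functions $F(x,\cdot)$ lie in a subspace of $L^1(D)$ of dimension at most $2n+2$. Expand them in an Auerbach basis of that subspace, and extend the coefficient functionals by the Hahn--Banach theorem. This gives $f,g$ supported in $D$ and bounded by one, with
\[
\iint F(x,y)f(y)g(x)\,d\sigma\,d\sigma\ge\frac1{2n+2}\int_D\int_D|F|\,d\sigma\,d\sigma .
\]
For $|z|\le2$ we can write $|z|^n=\int e^{iz\cdot\xi}\eta(\xi)\,d\xi$ with $\eta\in L^1(\R^n)$, since a smooth cutoff of $|z|^n$ has Fourier transform $O(|\xi|^{-2n})$. Truncating and using dominated convergence, we see that the left side equals
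\[
t^n\int\eta(\xi)\,\big(A(e^{-i\xi\cdot y/t}f),\,e^{i\xi\cdot x/t}g\big)\,d\xi,
\]
where $t$ is the radius of $D$. A suitable $\xi$ and a unimodular factor give \eqref{eq:test}. The claim in cases (II) and (III) follows at once.

In case (I), use the Vitali lemma to choose, for each $k\in\mathbb Z$, finitely many disjoint balls $D_{k,i}$ with $\gamma(D_{k,i})>2^k$ whose union $V_k$ satisfies $\sigma(V_k)\gtrsim\sigma\{N>2^k\}$. Restrict $k$ to a finite set, and let $\Theta=\sum_k2^{kr}\sigma(V_k)$. With independent random signs $\epsilon_{k,i}$, put
\[
f=\sum_{k,i}\epsilon_{k,i}2^{kr/p}f_{D_{k,i}},\qquad g=\sum_{k,i}\epsilon_{k,i}2^{kr/q'}g_{D_{k,i}} .
\]
A geometric sum is comparable to its largest term, so $\|f\|_p^p+\|g\|_{q'}^{q'}\lesssim\Theta$. Since $r/p+r/q'=r-1$, the estimate \eqref{eq:test} gives
\[
\Theta\lesssim\mathbb E\,(Af,g)\lesssim\|A\|_{L^p\to L^q}\,\Theta^{1-1/r}.
\]
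Letting the set of indices $k$ increase to $\mathbb Z$ finishes the proof.
\end{proof}

The second lemma treats the largest scale.

\begin{lemma}\label{lem:top}
We have $\|b\|_1\lesssim\gamma_0$, where $\gamma_0=\int_\Sigma\int_\Sigma|F|\,d\sigma\,d\sigma$.
\end{lemma}

\begin{proof}
Recall that $\int\nu\,d\sigma=\int y\,d\sigma=0$ and $\int y\otimes\nu\,d\sigma=|\Omega|I$. Put $L=|\Omega|^{-1}\int\nu\otimes\nu\,d\sigma$. Then $I\lesssim L\lesssim I$, where the first bound follows from the last identity and the Cauchy--Schwarz inequality. We compute
\begin{align*}
\int F(x,y)\,d\sigma(y)&=\sigma(\Sigma)\big(x\cdot\nu(x)-\lambda^{-1}\big),\\
\int F(x,y)\nu(y)\,d\sigma(y)&=|\Omega|\big(Lx-\nu(x)\big)+c,
\end{align*}
with a constant vector $c$. Integration in $x$ shows that $|c|\lesssim\gamma_0$. Hence
\[
\|x\cdot\nu-\lambda^{-1}\|_1+\|\nu-Lx\|_1\lesssim\gamma_0 .
\]
Let $T=L^2-\lambda L$. The function
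\[
\varphi(x)=Tx\cdot x=(|Lx|^2-1)-\lambda(Lx\cdot x-\lambda^{-1})
\]
then has $L^1(\Sigma)$ norm $O(\gamma_0)$. The divergence theorem for the fields $\varphi x$ and $\varphi Tx$ gives
\[
(n+2)\int_\Omega\varphi=O(\gamma_0),\qquad 2\int_\Omega|Tx|^2+\tr T\int_\Omega\varphi=O(|T|\gamma_0).
\]
A thin enough slab contains at most half of the volume of $\Omega$, so $\int_\Omega|Tx|^2\gtrsim|T|^2$. Thus $|T|\lesssim\gamma_0$. It follows that $|L-\lambda I|\lesssim\gamma_0$, which proves the lemma.
\end{proof}

The third lemma passes from one scale to the next.

\begin{lemma}\label{lem:decay}
There is $C_0$ such that, for every small $\theta>0$, there are $\delta,C_\theta>0$ with the following property. If $D=D(z,t)$, $t\le\delta$ and $\osc(b,D)\le\delta$, then
\[
\osc(b,D(z,\theta t))\le C_0\theta\osc(b,D)+C_\theta\avr{N_t}{D}.
\]
\end{lemma}

\begin{proof}
Write $\omega=\osc(b,D)$ and $a=\avr{N_t}{D}$, so that $\gamma(D)\lesssim a$. Put $\eta=\theta^{m+1}$ and $\delta=\eta$. Since $b$ is bounded, we may assume $a\le\delta$. Take $\beta=\avr{b}{D}$ in \eqref{eq:FQ}. As $|\nu|=1$, there is a unit vector $e$ with $|\nabla Q-e|\lesssim\delta$ on $B(z,t)$. Let $\pi$ be the orthogonal projection onto $e^\perp$.

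\medskip
\emph{Step 1: the tangential components.} Let $\bar y=\avr{y}{D}$. By \eqref{eq:FQ}, the average of $|(y-\bar y)\cdot e|$ over $D$ is $O(\delta t)$. The lower bound for $\sigma$ then gives
\begin{equation}\label{eq:height}
|(y-z)\cdot e|\lesssim\delta^{1/n}t,\qquad y\in D(z,t/2).
\end{equation}
The matrix $W=t^{-2}\avr{(y-\bar y)\otimes(y-\bar y)}{D}$ satisfies $|We|\lesssim\delta$. Its compression to $e^\perp$ is bounded below. Indeed, by the upper bound for $\sigma$, the part of $D$ within distance $st$ of a plane of codimension two has measure $O(st^m)$.

So for each unit vector $v\perp e$ there is an affine function $g$ with
\[
|g|\lesssim1\ \text{on }D,\qquad \avr{g}{D}=0,\qquad \avr{g\,y}{D}=t(v+O(\delta)e).
\]
Multiply \eqref{eq:FQ} by $g(y)$ and average in $y$. The terms that depend only on $x$ disappear, and those that depend only on $y$ give a constant. Doing this for a basis of $e^\perp$, we obtain a vector $c$ such that
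\begin{equation}\label{eq:tang}
|\pi\tilde b(x)-c|\lesssim\delta|\tilde b(x)|+\omega\frac{|x-z|}t+h(x),\qquad x\in D,
\end{equation}
where $h(x)=t^{-1}\avr{|F(x,\cdot)|}{D}$. Since $\avr{h}{D}\lesssim a$, averaging shows that $|c|\lesssim\delta$. In particular $|\pi\nu|\lesssim\delta+h$.

\medskip
\emph{Step 2: the orientation.} Let $E_\pm=\{x\in D:|\nu\mp e|\le\frac1{10}\}$, and let $E_0$ be the rest of $D$. We have $h\gtrsim1$ on $E_0$, and $|\tilde b|\gtrsim1$ on $D\setminus E_+$. Therefore
\begin{equation}\label{eq:sets}
\sigma(E_0)\lesssim at^m,\qquad \sigma(D\setminus E_+)\lesssim\omega t^m .
\end{equation}
Consider the cylinder $Z=\{x:|\pi(x-z)|<t/8,\ |(x-z)\cdot e|<t/8\}$. By \eqref{eq:height}, each of its two ends lies either in $\Omega$ or in the complement. The divergence theorem shows that $\int_{\Sigma\cap Z}\nu\cdot e\,d\sigma$ is $0$ or $\pm|\pi Z|$. It is positive by \eqref{eq:sets}, so it equals $|\pi Z|$.

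Let $G$ be the set of $x\in E_+\cap Z$ such that $N_t(x)\le\eta^3$ and
\[
\sigma(E_+\cap D(x,s))\ge\eta\,\sigma(D(x,s))\qquad\text{for all }s\le t/4 .
\]
We claim that $\pi$ is injective on $G$. Suppose $x,x'\in G$ and $x-x'=se$ with $s>0$. For $y\in E_+\cap D(x,s/10)$ and $y'\in E_+\cap D(x',s/10)$ we have $F(y,y')\ge s$. Hence $\gamma(D(x,2s))\gtrsim\eta^2$, which is impossible for small $\eta$.

The area formula now gives $\int_G\nu\cdot e\,d\sigma\le|\pi Z|$. So the integral of $\nu\cdot e$ over the rest of $\Sigma\cap Z$ is nonnegative, and
\[
\sigma(E_-\cap Z)\lesssim\sigma(E_0)+\sigma(E_+\cap Z\setminus G).
\]
By Chebyshev's inequality and the Besicovitch covering theorem, the last term is at most $C\eta^{-3}at^m+C\eta\,\sigma(D\setminus E_+)$. Together with \eqref{eq:sets}, this gives
\begin{equation}\label{eq:flip}
\sigma(\Sigma\cap Z\setminus E_+)\lesssim(\eta\omega+\eta^{-3}a)t^m .
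\end{equation}

\medskip
\emph{Step 3: the normal component.} Since $|\nu|=1$, we have
\[
(b(x)-b(y))\cdot(\nu(x)+\nu(y))=-\lambda F(x,y).
\]
For $x,y\in E_+$ this implies $|b(x)-b(y)|\lesssim|\pi(b(x)-b(y))|+|F(x,y)|$. For all other pairs we use that $b$ is bounded. Averaging over $x,y\in D(z,\theta t)$, and using \eqref{eq:tang} and \eqref{eq:flip}, we get
\[
\osc(b,D(z,\theta t))\lesssim\big(\theta+\theta^{-m}\delta+\theta^{-m}\eta\big)\omega+\big(\theta^{-2m}+\theta^{-m}\eta^{-3}\big)a .
\]
The first bracket equals $3\theta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:layer}]
Let $\alpha=0$ in cases (I) and (II). Fix a small $\theta$ with $C_0\theta\le\theta^\alpha/2$, and put $t_j=\theta^j\delta$. Suppose that at a point $z$,
\[
\avr{N_t}{D(z,t)}\le\mu t^\alpha\qquad\text{for all }t\le1 .
\]
Lemma \ref{lem:top} gives $\osc(b,D(z,t))\lesssim\mu$ for $t\ge\delta$. By Lemma \ref{lem:decay} and induction, there is $C_1$ such that $\osc(b,D(z,t_j))\le C_1\mu t_j^\alpha$ for all $j$, provided $C_1\mu\le\delta$. Thus, for small $\mu$,
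\[
\osc(b,D(z,t))\lesssim\mu t^\alpha\qquad\text{for all }t .
\]
When $\alpha=0$ this also holds for large $\mu$, because $b$ is bounded. Hence $b^\#\lesssim MN$. Now (I) and (II) follow from Lemma \ref{lem:test} and the Fefferman--Stein inequality. Case (III) follows from the same lemma and Campanato's criterion.
\end{proof}

The upper bounds need two more lemmas. The first is a Poincar\'e inequality for $Q$ that requires no connectivity of $\Sigma$.

\begin{lemma}\label{lem:poin}
For $D=D(z,t)$ we have $\osc(Q,D)\lesssim t\,\langle|\tilde b|\rangle_{D(z,6\sqrt n\,t)}$. Consequently, if $x,y\in\Sigma$ and $t=|x-y|$, then
\begin{equation}\label{eq:tele}
|Q(x)-Q(y)|\lesssim\sum_{j\ge0}2^{-j}t\Big(\langle|\tilde b|\rangle_{D(x,C2^{-j}t)}+\langle|\tilde b|\rangle_{D(y,C2^{-j}t)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The second assertion follows from the first by telescoping. Let $\tau$ be the average in the first assertion. Since $|\nabla Q|\lesssim1$, we may assume that $\tau$ is small. We may also assume that $t$ is small, because on $\Sigma$
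\[
2\lambda Q+|\beta|^2-1=|\nabla Q|^2-|\nu|^2=O(|\tilde b|).
\]
After a rotation we then have $\nabla Q(z)=ae_n$ with $\frac12\le a\le2$. The map
\[
\Phi(x)=\big(x'-z',\ (Q(x)-Q(z))/a\big)
\]
satisfies $|D\Phi-I|\le\frac14$ on $B(z,6\sqrt n\,t)$. The image of this ball contains $U=(-4t,4t)^n$. Let $w=\chi_\Omega\circ\Phi^{-1}$ on $U$, with coordinates $(x',s)$, and let $J=\det D\Phi$. Since $D\Phi^{-T}\nabla Q=ae_n$, the change of variables formula gives
\[
Dw=-\Phi_*\big(J\,D\Phi^{-T}\nu\,\sigma\big)=-e_n\mu+\mathcal E,\qquad \mu=\Phi_*(aJ\sigma),\quad |\mathcal E|(U)\lesssim\tau t^m .
\]

Let $\bar w(s)$ be the average of $w$ in $x'$. The Poincar\'e inequality in $x'$ gives $\|w-\bar w\|_{L^1(U)}\lesssim\tau t^n$. As $w$ takes only the values $0$ and $1$, it follows that $\int\min\{\bar w,1-\bar w\}\,ds\lesssim\tau t$. The positive variation of $\bar w$ is $O(\tau)$, hence at most $\frac14$. So there is $c\in[-4t,4t]$ with $\bar w\ge\frac12$ for $s<c$ and $\bar w\le\frac34$ for $s>c$. Therefore
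\[
\|w-\chi_{\{s<c\}}\|_{L^1(U)}\lesssim\tau t^n .
\]
Let $\psi=\zeta|s-c|$, where $\zeta$ is a cutoff at scale $t$, supported in $U$ and equal to one on $\Phi(D)$. Since $\int_{\{s<c\}}\partial_s\psi=0$, we obtain
\[
\int\psi\,d\mu=\int(w-\chi_{\{s<c\}})\,\partial_s\psi+\int\psi\,d\mathcal E_n\lesssim\tau t^n .
\]
This says that $\int_D|Q-Q(z)-ac|\,d\sigma\lesssim\tau t^n$, as required.
\end{proof}

The second lemma is a local estimate. Its proof uses Lipschitz truncation, as in the classical theory of Calder\'on commutators \cite{Cal}.

\begin{lemma}\label{lem:local}
Let $1<q<p<\infty$ and $\frac1q=\frac1p+\frac1r$. For $f$ supported in $D=D(z,t)$,
\[
\|Af\|_{L^q(D)}\lesssim\|\tilde b\|_{L^r(D(z,Ct))}\|f\|_p .
\]
\end{lemma}

\begin{proof}
For a Lipschitz function $\phi$, let $T_\phi$ be the operator with kernel $(\phi(x)-\phi(y))|x-y|^{-n}$, truncated to $|x-y|>\epsilon$. All estimates below are uniform in $\epsilon$. The terms of \eqref{eq:FQ} that contain $\tilde b$ are handled by H\"older's inequality and the boundedness of $\cR$. So it suffices to estimate $T_Q$.

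For $1<s<\infty$ we have $\|T_\phi\|_{L^s\to L^s}\lesssim\operatorname{Lip}\phi$. To see this, normalize $\operatorname{Lip}\phi=1$ and apply Theorem (B) on the graph of $\phi$ over $\Sigma$, which is uniformly rectifiable in $\R^{n+1}$. The kernel is $v_{n+1}|v'|^{-n}$, $v=(v',v_{n+1})$, smoothly cut off outside the cone $|v_{n+1}|\le|v'|$.

By \eqref{eq:tele}, we have $|Q(x)-Q(y)|\le|x-y|(g(x)+g(y))$ on $D$, where $g=CM(\tilde b\chi_{D(z,Ct)})$. Truncating $g$ at the Lipschitz constant of $Q|_D$, we may assume that it is bounded. Let $U_k=\{x\in D:g>2^k\}$. Let $\phi_k$ be a $2^{k+1}$-Lipschitz extension of $Q|_{D\setminus U_k}$, with $\phi_k=0$ if that set is empty. Then $\psi_k=\phi_{k+1}-\phi_k$ is $C2^k$-Lipschitz and vanishes on $D\setminus U_k$. Moreover $T_Q=\sum_kT_{\psi_k}$ on $D$.

Fix $q<s<p$, and let $h$ be supported in $D$. On $U_k\times U_k$ we use the $L^s$ bound above. If $x\in U_k$ and $y\in D\setminus U_k$, then $|\psi_k(x)-\psi_k(y)|\lesssim2^kd$, where $d=\operatorname{dist}(x,D\setminus U_k)\le|x-y|$. Hence the integral over such $y$ is $O(2^kMf(x))$. The symmetric region is treated in the same way. Altogether,
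\[
|(T_{\psi_k}f,h)|\lesssim2^k\|Mf\|_{L^s(U_k)}\|Mh\|_{L^{s'}(U_k)}\le2^k\int_0^{\sigma(U_k)}u(\ell)v(\ell)\,d\ell .
\]
Here $u(\ell)$ is the $L^s$ mean on $(0,\ell)$ of the nonincreasing rearrangement of $Mf$, and $v(\ell)$ is the $L^{s'}$ mean of that of $Mh$. Summing in $k$ gives the bound $C\int g^*uv$. Since $s<p$ and $s'<q'$, the inequalities of H\"older and Hardy bound this by $C\|g\|_r\|f\|_p\|h\|_{q'}$. The maximal theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:layer}]
Case (I) is Lemma \ref{lem:local} with $D=\Sigma$ and $\beta=0$.

In case (III), take $\beta=b(x)$. Then \eqref{eq:FQ} and \eqref{eq:tele} give $|F(x,y)|\lesssim\|b\|_{\dot C^\alpha}|x-y|^{1+\alpha}$, and the Hardy--Littlewood--Sobolev inequality applies.

For case (II), normalize the estimates by $\mu=\|b\|_{BMO}$. Fix $1<s<p$ and put $M_sf=(M|f|^s)^{1/s}$. Let $D=D(z,t)$ and $\beta=\avr{b}{D}$. Write $f=f_1+f_2$, where $f_1=f\chi_{D(z,4t)}$. Lemma \ref{lem:local} and the John--Nirenberg inequality give $\avr{|Af_1|}{D}\lesssim\mu M_sf(z)$.

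For $f_2$, write
\[
F(x,y)=(x-y)\cdot\tilde b(x)+G(x,y),\qquad G(x,y)=2(Q(x)-Q(y))+(x-y)\cdot\tilde b(y).
\]
The first term contributes $\tilde b\cdot\cR f_2$, whose modulus has average at most $C\mu(\cR_*f+Mf)(z)$ over $D$. By \eqref{eq:tele}, the pointwise oscillation of $Q$ on $D(z,\rho)$, $\rho\ge t$, is at most $C\mu\rho(1+\log(\rho/t))$. Hence, for $x\in D$ and $\rho=|y-z|\ge4t$,
\[
\left|\frac{G(x,y)}{|x-y|^n}-\frac{G(z,y)}{|z-y|^n}\right|\lesssim\frac t{\rho^n}\Big(\mu\log\frac\rho t+|\tilde b(y)|\Big).
\]
Summing over dyadic annuli, we see that the integral of this against $|f_2|$ is $O(\mu M_sf(z))$. We conclude that
\[
(Af)^\#\lesssim\mu(M_sf+\cR_*f).
\]
By case (I) and the John--Nirenberg inequality, $|\avr{Af}{\Sigma}|\lesssim\mu\|f\|_p$. The Fefferman--Stein inequality now gives $\|Af\|_p\lesssim\mu\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lim}]
By \eqref{eq:tele} with $\beta=0$, the pointwise oscillation of $|x|^2$ on $\Sigma$ is $O(\|b\|_{BMO})$. Since $|\lambda|x|-1|\le|b|$ almost everywhere, the first estimate follows from (II).

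For the second we use the vector field $x/|x|$, as in \cite{FJ}. With $B$ centered at the origin,
\[
\int_\Sigma\nu\cdot\frac x{|x|}\,d\sigma=\int_\Omega\frac m{|x|}\le\int_B\frac m{|x|}=\sigma(\partial B).
\]
Therefore
\[
\sigma(\Sigma)-\sigma(\partial B)\le\frac12\Big\|\nu-\frac{x}{|x|}\Big\|_2^2\le2\|b\|_2^2\lesssim\|b\|_{BMO}^2 ,
\]
and (II) applies again.
\end{proof}

Thin domains are an obstruction for this commutator too: the lower bound on the volume cannot be dropped.

\medskip
\noindent\textbf{Example.} Let $\Omega\subset\R^2$ be the rhombus with vertices $(\pm1,0)$ and $(0,\pm h)$, where $h$ is small. Its UR constants are bounded independently of $h$. The function $F(x,y)$ vanishes when $x$ and $y$ lie on the same side or on opposite sides. Between two sides that meet at an obtuse vertex, the kernel of $A$ is bounded by $2h/(|x_1|+|y_1|)$, and Hilbert's inequality applies. Between two sides that meet at an acute vertex, the kernel is $O(h)$ times the real part of the Cauchy kernel. The Cauchy integral from one line to another is bounded on $L^2$ uniformly in the angle. Hence $\|K-K^*\|_{L^2\to L^2}\lesssim h$, although $\Omega$ collapses to a segment as $h\to0$.

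\end{document}
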